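\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Andrews--Stanley partition function in a box\\ and\\
the classification of hypergeometric periodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill the Ferrers diagram of a partition $\lambda$ with indeterminates that repeat along a lattice $L\subset\Z^2$, and let $\omega(\lambda)$ be the product of the entries. For $L=2\Z^2$ this is the Andrews--Stanley weight, and Ishikawa and Zeng expressed $\sum\omega(\lambda)z^{\ell(\lambda)}$, over ordinary or strict partitions with parts at most $N$, by basic hypergeometric series. For that weight we evaluate each coefficient in $z$ by terminating double sums, and also by convolutions of two Al-Salam--Chihara polynomials. We then settle the problem for every $L$. For ordinary partitions a basic hypergeometric formula exists if and only if $L=2\Z^2$ or $L$ contains one of $(1,0)$, $(0,1)$, $(1,1)$. For strict partitions $(1,1)$ is replaced by $(1,-1)$. The non-existence statement covers series of any multiplicity whose parameters are arbitrary algebraic functions of the weights.
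\end{abstract}

\section{Introduction}

Let $w=(w_{ij})_{i,j\in\Z}$ be an array of commuting variables. Put $w_{ij}$ into the cell in row $i$ and column $j$ of the Ferrers diagram of a partition $\lambda$. Let $\omega(\lambda)$ be the product of the entries and $\ell(\lambda)$ the number of parts. We study the sums
\[
\Phi_N(w;z)=\sum_{\lambda_1\le N}\omega(\lambda)z^{\ell(\lambda)},\qquad
\Psi_N(w;z)=\sum_{\substack{\lambda_1\le N\\ \lambda\text{ strict}}}\omega(\lambda)z^{\ell(\lambda)},\qquad
\Phi_{N,M}(w)=\sum_{\substack{\lambda_1\le N\\ \ell(\lambda)\le M}}\omega(\lambda).
\]
Let $L\subset\Z^2$ be a subgroup of finite index. The \emph{generic array of period $L$} has one indeterminate for each coset of $L$, and $w_{ij}$ is the one belonging to $(i,j)+L$. The product of these indeterminates is always denoted by $q$. For $\lambda=(5,3,3)$, the periods $2\Z^2$ and $2\Z\times3\Z$ give the fillings
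\[
\begin{matrix}a&b&a&b&a\\ c&d&c\\ a&b&a\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}a&b&c&a&b\\ d&e&f\\ a&b&c\end{matrix}.
\]
The first is the \emph{Andrews--Stanley weight}, for which we write $w=(a,b,c,d)$.

This weight was proposed by Stanley \cite{St}. Andrews \cite{An} evaluated $\Phi_N(w;1)$ for a three-variable specialization, and Boulet \cite{Bo} found infinite products for $N=\infty$ and $z=1$. Ishikawa and Zeng \cite[Theorems 3.2 and 4.1]{IZ} expressed $\Psi_N(w;z)$ and $\Phi_N(w;z)$ through six ${}_2\phi_1$ series, which collapse to an Al-Salam--Chihara polynomial at $z=1$. The box was treated by Yee \cite{Ye}, Berkovich and Uncu \cite{BU}, and Fu and Zeng \cite{FZ}, whose formulas are multiple sums of products of Gaussian coefficients.

Much less is known for other periods. Weights that are constant along rows, columns or diagonals are elementary. Fu and Zeng \cite{FZ} obtained formulas for the period $2\Z\times k\Z$, but only for a restricted class of partitions. Davison, Ongaro and Szendr\H oi \cite[Section 2]{DOS}, who meet these weights as colourings by finite abelian subgroups of $GL_2(\C)$, note the lack of formulas beyond the diagonal case.

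We strengthen the theorem of Ishikawa and Zeng in two ways. First, for the Andrews--Stanley weight we write $\Phi_{N,M}$ as a terminating double sum (Theorem~\ref{th:double}) and as a convolution of two Al-Salam--Chihara polynomials (Corollary~\ref{cor:conv}). This gives every coefficient of $\Phi_N(w;z)$ and $\Psi_N(w;z)$. The convolution comes from an identity valid for all arrays.

Second, and this is the main result, we determine all periods for which a theorem of this kind holds (Theorem~\ref{th:main}): \emph{$\Phi_N(w;z)$ has a basic hypergeometric formula if and only if $L=2\Z^2$ or $L$ contains $(1,0)$, $(0,1)$ or $(1,1)$.} The same holds for $\Psi_N(w;z)$ with $(1,-1)$ in place of $(1,1)$. So the Andrews--Stanley weight is the only non-elementary periodic weight that has such a formula. For the second filling above there is none, even at $z=1$ and along a single arithmetic progression of $N$.

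The proof of non-existence specializes $q$ to a root of unity. There, contiguous relations force a certain differential on the spectral curve of the recurrence to be a combination of logarithmic differentials. We show that this differential is holomorphic and nonzero. The underlying principle, that the spectrum of a holonomic system is Lagrangian, is not ours. See Kontsevich \cite{Ko} for differential equations, Etingof \cite{Et} for $q$-difference equations at roots of unity, and Gukov and Su\l kowski \cite{GS} for the related $K_2$ condition on quantizable curves. What we add is its transfer to arbitrary algebraic specializations of the parameters, and its application to partitions. Our spectral curves are those of the honeycomb dimer model \cite{KOS}, although we use nothing from that theory.

\section{Preliminaries}

Put $(y;q)_\infty=\prod_{i\ge0}(1-yq^i)$ and $(y;q)_n=(y;q)_\infty/(yq^n;q)_\infty$ for $n\in\Z$. Several arguments before the semicolon denote a product, $\qb nk$ is the Gaussian coefficient in base $q$, and $[x^M]$ extracts a coefficient. We write $j^h$ for the partition with $h$ parts equal to $j$. We use the notation $\omega(\lambda)=\prod_i\prod_{j=1}^{\lambda_i}w_{ij}$ for all finite sequences of nonnegative integers, and we put $w^{(h)}_{ij}=w_{i+h,j}$.

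The Al-Salam--Chihara polynomials are given by
\[
\sum_{k\ge0}Q_k\Bigl(\frac{u+u^{-1}}2;\alpha,\beta\,\Big|\,q\Bigr)\frac{t^k}{(q;q)_k}
=\frac{(\alpha t,\beta t;q)_\infty}{(ut,t/u;q)_\infty}.
\]
After conjugating partitions, \cite[Corollary 4.3]{IZ} states that for $\nu\in\{0,1\}$ and $u=\sqrt{ac}$,
\begin{equation}\label{eq:ASC}
\Phi_{\infty,2k+\nu}(a,b,c,d)=\frac{(1+a)^\nu u^k}{(q;q)_k(ab;q)_{k+\nu}}\,
Q_k\Bigl(\frac{u+u^{-1}}2;-bu,-\frac{q^\nu u}{c}\,\Big|\,q\Bigr).
\end{equation}

We need two notions of a formula: a narrow one for existence and a wide one for non-existence.

\begin{definition}\label{def:term}
A \emph{terminating series} in the integer variables $\mathbf n$ is a finite sum of expressions
\[
\sum_{\mathbf j}q^{B(\mathbf n,\mathbf j)}\prod_{i=1}^s y_i^{\,l_i(\mathbf n,\mathbf j)}\,(y_i;q)_{l_i'(\mathbf n,\mathbf j)}^{\pm1}.
\]
Here $B$ is an integer-valued polynomial of degree at most two, and $l_i,l_i'$ are affine forms with integer coefficients. The vector $\mathbf j$ runs over the integer solutions of finitely many inequalities $l(\mathbf n,\mathbf j)\ge0$ with $l$ of the same kind, and there must be finitely many solutions for each $\mathbf n$. For the $y_i$ one may substitute any nonzero algebraic functions of the weights and $z$ that make no denominator vanish.
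\end{definition}

Constants and $q$ are admissible values of the $y_i$, so Gaussian coefficients are allowed. Bases $q^e$ are allowed too, because $(y^e;q^e)_n=\prod_{\varepsilon^e=1}(\varepsilon y;q)_n$.

\begin{definition}\label{def:hyp}
Let $F(k)=F(k;q,y)$, $k\ge0$, be a sequence of vectors of meromorphic functions on $\{0<|q|<1\}\times(\C^*)^s$. Sequences that agree for large $k$ are identified. We call $F$ \emph{contiguous} if the sequences
\[
F(k+j;\,q,\,q^{\alpha_1}y_1,\dots,q^{\alpha_s}y_s)\qquad(j,\alpha_1,\dots,\alpha_s\ge0)
\]
span a finite-dimensional space over the field of rational functions of $q$, $q^k$ and $y$.

A sequence $f(k)\in\C(w,z)$ \emph{has a hypergeometric formula} if, for all large $k$,
\begin{equation}\label{eq:formula}
f(k)=\sum_i c_i\,F_i(k;q,g_1,\dots,g_s).
\end{equation}
Here $F=(F_i)$ is contiguous, $g_1,\dots,g_s$ are nonzero algebraic functions of $(w,z)$, and the $c_i$ are arbitrary functions of $(w,z)$ independent of $k$. Precisely, we fix a ball in $(w,z)$-space on which $0<|q|<1$ and the $g_i$ are holomorphic and nonzero. For each large $k$ there must be a dense open subset of the ball on which $F(k)$ is holomorphic at $(q,g)$ and \eqref{eq:formula} holds.
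\end{definition}

If $F(k)$ is contiguous, so is $F(k_0+nk)$. Sums and products of contiguous scalar sequences are contiguous. Examples are $y^k$, $(yq^k;q)_\infty^{\pm1}$ and, by the classical contiguous relations, the series ${}_{r+1}\phi_r$ with parameters and argument of the form $y_iq^{n_ik}$. Thus the formulas of \cite{IZ} are hypergeometric in this sense. The next lemma is a form of the theorem of Wilf and Zeilberger \cite{WZ}.

\begin{lemma}\label{lem:WZ}
A terminating series in one variable $k$ has a hypergeometric formula.
\end{lemma}

\begin{proof}
Let $F(k;q,y)$ be the series with the $y_i$ kept indeterminate. We use the theory of $q$-holonomic functions on $\Z^r$ over the field $\C(y)$. These are closed under sums, products, integer affine substitutions, and summation over a variable in which the support is finite \cite[Theorems 5.2 and 5.3]{GL}. They include $q^{\binom n2}$, $y_i^n$, $(y_i;q)_n^{\pm1}$ and the indicator function of $n\ge0$. Since $(q^\alpha y;q)_l=(y;q)_{\alpha+l}/(y;q)_\alpha$, the function $(k,\alpha)\mapsto F(k;q,q^\alpha y)$ is $q$-holonomic.

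It therefore satisfies a nontrivial recurrence in each single variable, with coefficients polynomial in $q^k$ and the $q^{\alpha_i}$ \cite{GL}. In each of these, fix an $\alpha$ at which the coefficients do not all vanish, and replace $y$ by $q^{-\alpha}y$. This gives a nontrivial equation for $F$ in each single shift, so $F$ is contiguous.
\end{proof}

\section{Partitions in a Box}

In the first theorem $w=(a,b,c,d)$ and $q=abcd$. Fix $\nu,\mu\in\{0,1\}$. For $k\ge1$ put
\[
P_k(x)=\kappa_\nu\,\phi_\mu(x)\,(ab)^k\,(-qx/b;q)_{k+\nu-1}\,(-cqx;q)_{k-1},
\]
where $\kappa_0=1+b^{-1}$, $\kappa_1=1+a$, $\phi_0(x)=(1+c)x$ and $\phi_1(x)=1+cx$. Put also
\begin{align*}
\rho_{2l}&=q^l,& \Delta_{k,2l}&=(q^{-l};q)_l\,(q;q)_{k-l}\,(acq^{-l};q)_{k+\nu},\\
\rho_{2l+1}&=acq^l,& \Delta_{k,2l+1}&=(q^{-l};q)_l\,(q;q)_{k+\nu-1-l}\,(q^{-l}/(ac);q)_{k+1}.
\end{align*}

\begin{theorem}\label{th:double}
For all $N,M\ge0$,
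\begin{equation}\label{eq:double}
\Phi_{2N+\nu,\,2M+\mu}=\qb{N+M}{M}\Phi_{\nu,\,2M+\mu}
+\sum_{k=1}^N\sum_{j=0}^{2k+\nu}\qb{N+M-k}{M}\frac{\rho_j^M\,P_k(1/\rho_j)}{\Delta_{k,j}},
\end{equation}
where $\Phi_{0,h}=1$ and $\Phi_{1,h}=\sum_{i=0}^ha^{\lceil i/2\rceil}c^{\lfloor i/2\rfloor}$.
\end{theorem}

For example, $\Phi_{2,2}=1+q+a(1+b)(1+c)$. As $M\to\infty$ only the terms with $j=0$ survive, and the case $z=1$ of \cite{IZ} reappears as the single sum
\[
\Phi_{2N+\nu}(w;1)=\frac{(1+a)^\nu}{(q;q)_N}\sum_{k=0}^N\qb Nk\frac{(-q^\nu/b,-c;q)_k}{(ac;q)_{k+\nu}}\,(ab)^k .
\]

The second theorem holds for every array. Its first identity is the polar decomposition of a simplex in the sense of Lawrence \cite{La}. Put
\[
S_{N,h}=\sum_{N<\lambda_1<\dots<\lambda_h}\omega(\lambda_1,\dots,\lambda_h),\qquad
S'_{N,h}=\sum_{N<\lambda_1\le\dots\le\lambda_h}\omega(\lambda_1,\dots,\lambda_h),
\]
with $S_{N,0}=S'_{N,0}=1$.

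\begin{theorem}\label{th:polar}
As formal power series in the weights,
\begin{align}
\Phi_{N,M}(w)&=\sum_{h=0}^M(-1)^hS_{N,h}\,\Phi_{\infty,M-h}(w^{(h)}),\label{eq:polar1}\\
\Phi_N(w;z)&=\sum_{h\ge0}(-z)^hS_{N,h}\,\Phi_\infty(w^{(h)};z),\label{eq:polar2}\\
\Psi_N(w;z)&=\sum_{h\ge0}(-z)^hS'_{N,h}\,\Psi_\infty(w^{(h)};z).\label{eq:polar3}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:conv}
For the Andrews--Stanley weight,
\[
\Phi_{N,M}=\sum_{h=0}^M(-1)^h\,\omega(N+1,N+2,\dots,N+h)\,\Phi_{\infty,h}(\hat w)\,\Phi_{\infty,M-h}(w^{(h)}).
\]
The last two factors are the Al-Salam--Chihara polynomials \eqref{eq:ASC}, with parameters as follows:
\[
\begin{array}{c|c|c|c}
&w^{(h)}&\hat w\ (N\text{ even})&\hat w\ (N\text{ odd})\\\hline
h\text{ even}&(a,b,c,d)&(c,d,b,a)&(d,c,a,b)\\
h\text{ odd}&(c,d,a,b)&(b,a,c,d)&(a,b,d,c)
\end{array}
\]
\end{corollary}

These results determine the coefficients of both series of Ishikawa and Zeng. Indeed, for any array, $[z^M]\Phi_N(w;z)=\Phi_{N,M}-\Phi_{N,M-1}$. Removing the staircase from a strict partition gives, for $M\le N$,
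\begin{equation}\label{eq:stair}
[z^M]\Psi_N(w;z)=\omega(M,M-1,\dots,1)\,\Phi_{N-M,M}(\tilde w),\qquad \tilde w_{ij}=w_{i,\,M+1-i+j}.
\end{equation}
If $w=(a,b,c,d)$, then $\tilde w=(a,b,d,c)$ for even $M$ and $\tilde w=(b,a,c,d)$ for odd $M$.

\begin{proof}[Proof of Theorem~\ref{th:double}]
Let $M\ge2$, and sort the partitions with exactly $M$ parts according to whether $\lambda_M\ge2$ or $\lambda_M=1$. Delete two columns in the first case and the last cell in the second. With $\Phi_{N,M}=0$ for $N<0$, this gives
\[
\Phi_{N,M}-\Phi_{N,M-1}=\omega(2^M)\,\Phi_{N-2,M}+w_{M1}(\Phi_{N,M-1}-\Phi_{N,M-2}),
\]
the conjugate of the recurrence in \cite[Section 4]{IZ}. So the series $E_M=\sum_N\Phi_{2N+\nu,2M}\,t^N$ and $O_M=\sum_N\Phi_{2N+\nu,2M+1}\,t^N$ satisfy, for $M\ge1$,
\[
(1-q^Mt)E_M=(1+c)O_{M-1}-cE_{M-1},\qquad (1-abq^Mt)O_M=(1+a)E_M-aO_{M-1}.
\]
A direct count gives $E_0=1/(1-t)$ and $(1-abt)O_0=(1+a)E_0-a(1-\nu)$.

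Put $\mathcal E(x)=\sum_M(t;q)_{M+1}E_Mx^M$ and $\mathcal O(x)=\sum_M(t;q)_{M+1}O_Mx^M$. The relations become
\begin{gather}
(1+cx)\mathcal E(x)=1+(1+c)x\,\mathcal O(x),\label{eq:EO}\\
(1+ax)\mathcal O(x)-at(b+qx)\mathcal O(qx)=(1+a)\mathcal E(x)-a(1-\nu)(1-t).\nonumber
\end{gather}
Since $(1+ax)(1+cx)-(1+a)(1+c)x=(1-x)(1-acx)$, eliminating $\mathcal E$ leaves a first-order equation:
\[
(1-x)(1-acx)\mathcal O(x)=at(b+qx)(1+cx)\mathcal O(qx)+1+a-a(1-\nu)(1-t)(1+cx).
\]
Compare coefficients of $t^k$. For $\nu=1$ we get
\[
[t^k]\mathcal O=(1+a)(ab)^k\frac{(-qx/b,-cx;q)_k}{(x,acx;q)_{k+1}}\qquad(k\ge0).
\]
For $\nu=0$ we get $[t^0]\mathcal O=1/(1-x)$ and
\[
[t^k]\mathcal O=(1+b^{-1})(ab)^k\frac{(-qx/b;q)_{k-1}(-cx;q)_k}{(x;q)_{k+1}(acx;q)_k}\qquad(k\ge1).
\]
By \eqref{eq:EO}, for $k\ge1$ the coefficient of $t^k$ in $\mathcal E$ (if $\mu=0$) or in $\mathcal O$ (if $\mu=1$) is therefore
\[
\frac{P_k(x)}{(x;q)_{k+1}(acx;q)_{k+\nu}}=\frac{P_k(x)}{\prod_{j=0}^{2k+\nu}(1-\rho_jx)}
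=\sum_{j=0}^{2k+\nu}\frac{P_k(1/\rho_j)}{\Delta_{k,j}}\,\frac1{1-\rho_jx}.
\]
The partial fraction expansion holds because $\deg P_k=2k+\nu-1$ and $\Delta_{k,j}=\prod_{i\ne j}(1-\rho_i/\rho_j)$. The coefficient of $t^0x^M$ is $\Phi_{\nu,2M+\mu}$. Now extract the coefficient of $x^M$, multiply by $1/(t;q)_{M+1}=\sum_i\qb{i+M}Mt^i$, and extract that of $t^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polar} and Corollary~\ref{cor:conv}]
Put $\lambda_0=N$. Let $U_h$ be the total weight of the sequences $(\lambda_1,\dots,\lambda_M)$ with
\[
\lambda_0<\lambda_1<\dots<\lambda_h\ge\lambda_{h+1}\ge\dots\ge\lambda_M\ge0,
\]
and let $U_{M+1}=0$. Comparing $\lambda_h$ with $\lambda_{h+1}$ shows that $S_{N,h}\Phi_{\infty,M-h}(w^{(h)})=U_h+U_{h+1}$. The alternating sum telescopes to $U_0=\Phi_{N,M}$, which is \eqref{eq:polar1}. The same argument proves \eqref{eq:polar2}, using positive sequences of any length with a factor $z$ for each term. It proves \eqref{eq:polar3} if we also interchange weak and strict inequalities among $\lambda_1,\lambda_2,\dots$.

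In $S_{N,h}$ write $\lambda_i=N+i+\pi_{h+1-i}$. Then $\pi$ runs over the partitions with at most $h$ parts, so
\[
S_{N,h}=\omega(N+1,\dots,N+h)\,\Phi_{\infty,h}(\hat w),\qquad \hat w_{ij}=w_{h+1-i,\,N+h+1-i+j}.
\]
Reducing the indices modulo $2$ gives the table.
\end{proof}

\section{Periodic Weights}

From now on $w$ is the generic array of period $L$, and $z$ is either an indeterminate or a nonzero complex number.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(i)] Suppose that $L=2\Z^2$, or that $L$ contains one of $(1,0)$, $(0,1)$, $(1,1)$. Then $\Phi_N(w;z)$ is a terminating series on each residue class of $N$ modulo a suitable integer. For every other $L$, there is no arithmetic progression $N=N_0+nk$, $n\ge1$, on which $\Phi_N(w;z)$ has a hypergeometric formula.
\item[(ii)] The same statements hold for $\Psi_N(w;z)$, with $(1,-1)$ in place of $(1,1)$.
\end{enumerate}
\end{theorem}

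\begin{corollary}\label{cor:box}
The polynomial $\Phi_{N,M}(w)$ is a terminating series on each pair of residue classes of $N$ and $M$, modulo a suitable integer, if and only if $L$ is one of the lattices listed in Theorem~\ref{th:main}(i).
\end{corollary}

In particular, if $w$ repeats a rectangular block of distinct indeterminates, then each of $\Phi_N$, $\Psi_N$ and $\Phi_{N,M}$ has a formula exactly when the block is a single row, a single column, or a $2\times2$ square.

We first prove existence. For non-existence we choose a direction in which to deform the weights (Lemma~\ref{lem:char}), and show that our sequence needs a recurrence of full order (Lemma~\ref{lem:order}). We then check that the deformation moves the spectral curve while fixing its boundary (Lemma~\ref{lem:H}). This is incompatible with a general property of hypergeometric formulas (Proposition~\ref{prop:rigid}).

Throughout, $m$ is a positive integer with $m\Z^2\subset L$. We put $e=m^2/[\Z^2:L]$ and $\rho_j=\omega(j^m)$, so that $\rho_{j+m}=q^e\rho_j$.

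\begin{proof}[Proof of existence]
For $L=2\Z^2$, formula \eqref{eq:double} is a terminating series once the inner sum is split by the parity of $j$. Let $\mathrm h_M$ and $\mathrm e_M$ be the complete and elementary symmetric functions. If $(1,0)\in L$, then $\Phi_{N,M}=\mathrm h_M(1,\omega(1),\dots,\omega(N))$, and the case $(0,1)\in L$ is conjugate to this one. If $(1,1)\in L$, define $X_t$ by $X_0=1$ and $X_t/X_{t-1}=w_{i,i+t}$. Then $\omega(\lambda)=\prod_iX_{\lambda_i-i}/X_{-i}$, so
\[
\Phi_{N,M}=\mathrm e_M(X_{-M},\dots,X_{N-1})/(X_{-1}\cdots X_{-M}).
\]
Each of these alphabets is a union of $[\Z^2:L]$ geometric progressions with ratio $q$. By the $q$-binomial theorem, $\Phi_{N,M}$ is a terminating series on residue classes.

Next suppose, for any $L$, that $\Phi_{N,M}$ is such a series. As in \cite{Bo,IZ}, deleting $m$ parts equal to $j$ divides $\omega(\lambda)z^{\ell(\lambda)}$ by $z^m\rho_j$. Hence
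\[
\Phi_N(w;z)\prod_{j=1}^N(1-z^m\rho_j)
\]
counts the partitions whose multiplicities are less than $m$. It is thus a polynomial in $z$ of degree at most $(m-1)N$. Its coefficients are convolutions of $\Phi_{N,M}-\Phi_{N,M-1}$ with those of the product, and the product consists of $m$ shifted factorials in base $q^e$. So $\Phi_N(w;z)$ is a terminating series on residue classes. With Lemma~\ref{lem:WZ}, this also shows that Corollary~\ref{cor:box} follows from Theorem~\ref{th:main}.

For strict partitions use \eqref{eq:stair}. The array $\tilde w$ depends only on $M$ modulo $m$. It is generic of period $\{(i,j):(i,j-i)\in L\}$, and this lattice is on the list in (i) when $L$ is on the list in (ii). For $M=M_0+mk$ the weight of the staircase has the form $y_1y_2^kq^{e\binom k2}$. Summing over $M$ gives a terminating series.
\end{proof}

A character of $\Z^2/L$ has the form $(i,j)\mapsto\xi^i\eta^j$, and we denote it by $(\xi,\eta)$.

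\begin{lemma}\label{lem:char}
If $L$ is not on the list in (i), there is a character with $\xi\ne1$, $\eta\ne1$ and $\xi\eta\ne1$. If $L$ is not on the list in (ii), there is one with $\xi\ne1$, $\eta\ne1$ and $\xi\ne\eta$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by the reflection $j\mapsto-j$. For the first, suppose that the character group is the union of the subgroups $\{\xi=1\}$, $\{\eta=1\}$ and $\{\xi\eta=1\}$. They are proper, because $L$ contains none of $(1,0)$, $(0,1)$, $(1,1)$. No group is a union of two proper subgroups, so all three are nontrivial.

If $(\xi,1)$ and $(1,\eta)$ are nontrivial characters, then $(\xi,\eta)$ and $(\xi,\eta^{-1})$ both lie in the third subgroup. This forces $\xi=\eta=-1$. So the four pairs $(\pm1,\pm1)$ are characters, and any other character is $(\xi,\xi^{-1})$ with $\xi\ne\pm1$. The product of the latter with $(-1,1)$ would lie in none of the subgroups. Hence the group is $\{\pm1\}^2$ and $L=2\Z^2$, a contradiction.
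\end{proof}

For the rest of this section $L$ is not on the relevant list, and $(\xi,\eta)$ is given by Lemma~\ref{lem:char}. Hypergeometric formulas pass to subprogressions. It therefore suffices to treat
\[
f(k)=\Phi_{N_0+mk}(w;z)\quad\text{(ordinary case)},\qquad f(k)=\Psi_{N_0+mk}(w;z)\quad\text{(strict case)},
\]
where $N_0\ge1$ and $m\Z^2\subset L$. Let $K=\C(w,z)$, and let $x$ act on sequences as multiplication by $q^{ek}$.

\begin{lemma}\label{lem:order}
The sequences $f(k),\dots,f(k+m-1)$ are linearly independent over $K(x)$.
\end{lemma}

\begin{proof}
Put $R_h=\omega(m^h)$, a monomial of degree $hm$. Then $R_{h+m}=q^eR_h$ and $S_{N+m,h}=R_hS_{N,h}$, and likewise for $S'$. By \eqref{eq:polar2} or \eqref{eq:polar3},
\[
f(k)=\sum_{h\ge0}C_hR_h^k,
\]
where the $C_h$ are nonzero elements of $\C[z][[w]]$.

Suppose that $\sum_{j<m}\sum_ia_{ji}\,q^{eik}f(k+j)=0$ for large $k$. We may assume that $a_{ji}\in\C[w,z]$ and that some $a_{j0}$ is nonzero. The relation reads $\sum_hC'_hR_h^k=0$, where the $C'_h\in\C[z][[w]]$ do not depend on $k$, and
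\[
C'_h=C_h\sum_{j<m}a_{j0}R_h^j\qquad(0\le h<m).
\]
The first nonzero term would have order $hmk+O(1)$ in $w$, while all later terms have order at least $(h+1)mk$. So every $C'_h$ vanishes. A nonzero polynomial of degree less than $m$ then has the $m$ distinct roots $R_0,\dots,R_{m-1}$, which is impossible.
\end{proof}

We now write down the recurrence. Put $W_{h,j}=w_{1j}\cdots w_{hj}$ and
\[
v_N(h)=z^h\omega(N^h)\,\Phi_N(w^{(h)};z),
\]
with $\Psi_N$ in place of $\Phi_N$ in the strict case. Then $v_N(h+m)=z^m\rho_Nv_N(h)$. Distinguishing whether the largest part equals $N$ gives, in the ordinary and strict cases respectively,
\begin{align*}
v_N(h)&=W_{h,N}\,v_{N-1}(h)+v_N(h+1),\\
v_N(h)&=W_{h,N}\,v_{N-1}(h)+W_{h+1,N}\,v_{N-1}(h+1).
\end{align*}
Index matrices by $0,\dots,m-1$. Let $D_j=\operatorname{diag}(W_{h,j})_h$. Let $\Lambda(x)$ have entry $1$ at $(h,h+1)$ for $h<m-1$, entry $x$ at $(m-1,0)$, and zeros elsewhere. With $j$ running over $N_0<j\le N_0+mn$, put
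\begin{align*}
H_n(x)&=\prod_jD_j^{-1}\bigl(I-\Lambda(z^m\rho_jx)\bigr)&&\text{(ordinary case, $j$ increasing from left to right)},\\
H_n(x)&=\prod_j\bigl(I+\Lambda(z^m\rho_jx)\bigr)D_j&&\text{(strict case, $j$ decreasing from left to right)}.
\end{align*}
The column vector $u(k)=(v_{N_0+mk}(h))_{0\le h<m}$ has first coordinate $f(k)$ and satisfies
\begin{equation}\label{eq:system}
u(k+1)=T(q^{ek})\,u(k),
\end{equation}
with $T=H_1^{-1}$ in the ordinary case and $T=H_1$ in the strict case. The product
\[
T_n(x)=T(q^{e(n-1)}x)\cdots T(q^ex)T(x)
\]
equals $H_n(x)^{-1}$ or $H_n(x)$ accordingly.

Define a derivation $\partial$ by
\[
\partial w_{ij}=\xi^i\eta^jw_{ij},\qquad \partial z=\partial x=0.
\]
The character is nontrivial, so $\partial q=0$. Write $K=K'(q)$, where $K'$ is generated by $z$ and all the weights but one. Then $\partial$ preserves $K'$ and commutes with specializing $q$ to a nonzero complex number.

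\begin{lemma}\label{lem:H}
Let $p$ be a sufficiently large prime, let $n=2p$, and specialize $q$ to a primitive $p$th root of unity $\zeta$.
\begin{enumerate}
\item[(a)] The matrices $H_n(0)$ and $\lim_{x\to\infty}x^{-n}H_n(x)$ are triangular. Their diagonal entries are nonzero and are killed by $\partial$.
\item[(b)] The zeros of $\det H_n(x)$ are killed by $\partial$.
\item[(c)] $\partial\tr H_n(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing a geometric series gives $\partial W_{h,j}/W_{h,j}=\kappa\,\eta^j(\xi^h-1)$, where $\kappa=\xi/(\xi-1)$. In particular $\partial\rho_j=0$. This proves (b), since $\det H_n$ is a monomial times $\prod_j(1\pm z^m\rho_jx)$.

The $(h,h')$ entry of $H_n$ is a sum over walks from $h$ to $h'$ on $\Z/m\Z$. At each of the $mn$ factors a walk either stays or moves forward by one. Let $h_j$ be its position when it meets $D_j$. Up to sign, the walk contributes $\prod_jW_{h_j,j}^{\mp1}$, times a factor $z^m\rho_jx$ for each passage from $m-1$ to $0$. Since $\sum_j\eta^j=0$, this contribution is an eigenvector of $\partial$ with eigenvalue
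\begin{equation}\label{eq:eig}
\mp\kappa\sum_j\eta^j\xi^{h_j}.
\end{equation}

At $x=0$ only walks without a passage count. So $H_n(0)$ is upper triangular, and its diagonal comes from the constant walks. For these \eqref{eq:eig} vanishes.

A walk has at most $n$ passages. Equality requires $h'\le h$, and for $h'=h$ it requires a move at every step. So the limit at infinity is lower triangular, and its diagonal comes from the walks that always move. For these, $h_j=\mathrm{const}+j$ in the ordinary case and $h_j=\mathrm{const}-j$ in the strict case. Thus \eqref{eq:eig} is a multiple of $\sum_j(\xi\eta)^j$ or of $\sum_j(\eta/\xi)^j$, and it vanishes by Lemma~\ref{lem:char}. This proves (a).

For (c), put $X=z^mx$ and first take $q=1$. The coefficient of $X$ in $\tr H_2$ is the sum over the closed walks with $m$ moves and $m$ stays. All of them have the same sign. Interchanging an adjacent move and stay changes exactly one $h_j$ by one, and so changes \eqref{eq:eig}. Hence $\tr H_2$ contains a term $c\,\mathfrak m X$, where $c$ is a nonzero integer and $\mathfrak m$ is a Laurent monomial in the weights of $K'$ with $\partial\mathfrak m\ne0$.

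Take $p>|c|$. At $q=\zeta$, the trace of $H_{2p}$ is a Laurent polynomial over $\Z[\zeta]$ in these weights and $X$. Modulo $1-\zeta$ we are in characteristic $p$ with $q=1$. There $H_{2p}=H_2^p$, so $\tr H_{2p}=(\tr H_2)^p$. Thus $\mathfrak m^pX^p$ has a nonzero coefficient in $\tr H_{2p}$ at $q=\zeta$. Since $\partial$ acts diagonally on monomials and $\partial\mathfrak m^p\ne0$, assertion (c) follows.
\end{proof}

The following proposition makes no reference to partitions. It is proved in Section~\ref{sec:roots}. We write $\theta=x\,d/dx$, and derivations are always extended to algebraic extensions.

\begin{prop}\label{prop:rigid}
Let $T\in GL_m(K(x))$, and let $u(k)\in K^m$ satisfy \eqref{eq:system} for large $k$. Suppose that the first coordinate $f$ has a hypergeometric formula, and that $f(k),\dots,f(k+m-1)$ are linearly independent over $K(x)$. Then all but finitely many roots of unity $\zeta$ have the following property. If $\zeta^n=1$, if $Y$ is an eigenvalue of $T_n(x)$ at $q=\zeta$, and if $\partial$ is a $\C$-derivation of $K'$, extended by $\partial x=0$, then
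\[
\frac{\partial Y}{Y}=\sum_i\gamma_i\,\frac{\theta\beta_i}{\beta_i}\qquad\text{with }\gamma_i\in\kk,\ \beta_i\in\overline{\kk(x)}^{\,*}.
\]
Here $\kk$ is the algebraic closure of $K'(\tau_1,\dots,\tau_s)$, and the $\tau_i$ are indeterminates with $\partial\tau_i=0$.
\end{prop}

\begin{proof}[Proof of non-existence in Theorem~\ref{th:main}]
Suppose that $f$ has a hypergeometric formula. By Lemma~\ref{lem:order}, Proposition~\ref{prop:rigid} applies. Choose $p$ so large that both it and Lemma~\ref{lem:H} hold for $\zeta$ and $n=2p$. By Lemma~\ref{lem:H}(c), $H_n(x)$ has an eigenvalue $Y$ with $\partial Y\ne0$. Either $Y$ or $Y^{-1}$ is an eigenvalue of $T_n(x)$, so
\[
\Omega:=\frac{\partial Y}{Y}\,\frac{dx}{x}=\sum_i\gamma_i\,\frac{d\beta_i}{\beta_i}.
\]
This is a nonzero differential on the smooth projective curve over $\kk$ whose function field is generated by $x$, $Y$ and the $\beta_i$. Passing to a $\Z$-basis of the group generated by the $\gamma_i$, we may assume that they are linearly independent over $\mathbb Q$.

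We claim that $\Omega$ has no poles. At a point over $x=0$, expand $Y$ as a Puiseux series in $x$, on which $\partial$ acts coefficientwise. By Lemma~\ref{lem:H}(a) its constant term is nonzero and is killed by $\partial$. So $\partial Y/Y$ vanishes at the point and cancels the simple pole of $dx/x$. The same argument applies to $x^{-n}Y$ over $x=\infty$.

At a point over $x_0\in\kk^*$, expand in fractional powers of $x-x_0$, and let $\partial'$ denote the action of $\partial$ on the coefficients. Then $\partial=\partial'-(\partial x_0)\,d/dx$, because the two sides agree on $\kk(x)$. Thus
\[
\Omega=\frac{\partial'Y}{Y}\,\frac{dx}{x}-\frac{\partial x_0}{x}\,\frac{dY}{Y}.
\]
The first term is regular, since $\partial'$ does not lower the order of a series. The function $Y$ is integral over $\kk[x]$, so it is finite at the point. If it is nonzero there, the second term is regular. If it vanishes, then $\det H_n(x_0)=0$, and $\partial x_0=0$ by Lemma~\ref{lem:H}(b). This proves the claim.

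The residue of $\Omega$ at a point $P$ is $\sum_i\gamma_i\operatorname{ord}_P\beta_i$, and it is zero for every $P$. By the independence of the $\gamma_i$, no $\beta_i$ has a zero or a pole. So all the $\beta_i$ are constant and $\Omega=0$, a contradiction.
\end{proof}

\section{Recurrences at Roots of Unity}\label{sec:roots}

It remains to prove Proposition~\ref{prop:rigid}. We first treat independent parameters $y_i$, and then specialize them.

Let $q=\zeta$ with $\zeta^n=1$, and let $\mathbf a=(a_0(x),\dots,a_r(x))$ be a nonzero vector of polynomials. The recurrence
\[
\sum_ja_j(\zeta^{ek}x)\,s_{k+j}=0\qquad(k\in\Z),
\]
in which $x$ is an indeterminate, has period $n$. Call $Y\ne0$ a \emph{multiplier} of $\mathbf a$ if there is a nonzero solution with $s_{k+n}=Ys_k$. This condition amounts to $n$ linear equations in $s_0,\dots,s_{n-1}$. Their determinant $\mathcal N(\mathbf a;Y)$ is a polynomial in $Y$, homogeneous of degree $n$ in the $a_j(\zeta^{ek}x)$, and its nonzero roots are the multipliers. It is not identically zero, because the space of all solutions has finite dimension, so there are only finitely many multipliers.

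The next lemma is the Lagrangian property mentioned in the introduction (compare \cite{Et}). We include a proof of the form we need. Put $\theta_i=y_i\,\partial/\partial y_i$.

\begin{lemma}\label{lem:lagr}
A nonzero contiguous sequence $F$ satisfies a recurrence
\begin{equation}\label{eq:recF}
\sum_{j=0}^ra_j(q,q^{ek},y)\,F(k+j)=0,\qquad a_j\in\C[q,x,y],\quad a_r\ne0,
\end{equation}
with the following property. For all but finitely many roots of unity $\zeta$, and all $n\ge1$ with $\zeta^n=1$, every multiplier $Y\in\overline{\C(x,y)}$ of $\mathbf a$ at $q=\zeta$ satisfies
\[
\frac{\theta_iY}{Y}=\varrho\,\frac{\theta\beta_i}{\beta_i}\qquad(1\le i\le s)
\]
for some $\varrho\in\mathbb Q$ and $\beta_i\in\overline{\C(x,y)}^{\,*}$.
\end{lemma}

\begin{proof}
The span of the shifts of $F$ over $\C(q,x,y)$, with $x=q^{ek}$, is finite-dimensional. Take \eqref{eq:recF} of least order, and extend $F(k),\dots,F(k+r-1)$ to a basis $\mathbf F$ of this span. The shifts $k\mapsto k+1$ and $y_i\mapsto qy_i$ are injective and semilinear. They therefore send $\mathbf F$ to $A\mathbf F$ and $B^{(i)}\mathbf F$, for invertible matrices $A$ and $B^{(i)}$ over $\C(q,x,y)$. The matrix $A$ is block triangular, and its first block is the companion matrix of $\mathbf a$. We discard the finitely many $\zeta$ at which $a_r$ vanishes, or at which one of these matrices is undefined or singular.

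Fix $i$, and let $\mathcal A$ and $\mathcal B$ be the matrices of the $n$th iterates of the two shifts. By the block form, the multipliers of $\mathbf a$ are eigenvalues of $\mathcal A$ at $q=\zeta$. The two shifts commute, so
\[
\mathcal B(q^{en}x,y_i)\,\mathcal A(x,y_i)=\mathcal A(x,q^ny_i)\,\mathcal B(x,y_i).
\]
Put $q=\zeta\exp(\hbar/n)$, and expand $\mathcal A=A_0+\hbar A_1+\cdots$ and $\mathcal B=B_0+\hbar B_1+\cdots$. The terms of orders $0$ and $1$ give $A_0B_0=B_0A_0$ and
\[
(\theta_iA_0)B_0-e\,(\theta B_0)A_0=[B_1,A_0]+[B_0,A_1].
\]
Let $\Pi$ be the spectral projection of $A_0$ for the eigenvalue $Y$. It is a polynomial in $A_0$, so $\Pi A_0^{-1}B_0^{-1}$ commutes with $A_0$ and $B_0$. Multiply by this matrix on the right and take traces. The commutators contribute nothing, and we obtain
\begin{equation}\label{eq:trace}
\tr\bigl((\theta_iA_0)A_0^{-1}\Pi\bigr)=e\,\tr\bigl((\theta B_0)B_0^{-1}\Pi\bigr).
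\end{equation}

For any derivation $\mathsf D$ and any invertible matrix $C$ commuting with $\Pi$, the trace of $(\mathsf DC)C^{-1}\Pi$ is the logarithmic derivative of $\det(C|\operatorname{im}\Pi)$. Indeed, conjugating $C$ and $\Pi$ by a matrix $U$ changes this trace by $\tr([U^{-1}\mathsf DU,C]\,C^{-1}\Pi)=0$, written in the new basis. So we may take $\Pi$ diagonal, and then the statement is Jacobi's formula. Hence \eqref{eq:trace} gives the lemma, with $\beta_i=\det(B_0|\operatorname{im}\Pi)$ and $\varrho=e/\operatorname{rank}\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $F$ and $g_1,\dots,g_s$ be as in \eqref{eq:formula}, let $\mathbf a$ be given by Lemma~\ref{lem:lagr}, and put $K_1=K(g_1,\dots,g_s)$. All the $a_j$ might vanish at $y=g$, so we approach this point along a generic line.

\smallskip\noindent\emph{Step 1: a recurrence for $f$.}
With new indeterminates $t,\tau_1,\dots,\tau_s$, substitute $y_i=g_i(1+t\tau_i)$. This substitution is injective on $\C[q,x,y]$, so for some $\delta\ge0$,
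\begin{equation}\label{eq:lead}
a_j=t^\delta\bigl(\bar a_j+O(t)\bigr),\qquad\bar a_j\in K_1[\tau,x]\ \text{not all zero}.
\end{equation}
Fix a large $k$, complex values of the $\tau_i$, and a point at which \eqref{eq:formula} holds for $k,\dots,k+r$. Divide \eqref{eq:recF} by $t^\delta$, let $t\to0$, and combine the components with the coefficients $c_i$. This gives
\[
\sum_j\bar a_j(q^{ek})\,f(k+j)=0.
\]
The relation holds on a dense open subset of the ball, hence identically.

Let $\mathbf e=(1,0,\dots,0)$, so that $f(k+j)=\mathbf e\,T_j(q^{ek})\,u(k)$. By the independence hypothesis, the rows $\mathbf eT_0,\dots,\mathbf eT_{m-1}$ are linearly independent over $K(x)$, and so are the coordinates of $u$. The coordinates remain independent over $K_1(\tau,x)$, as one sees by expanding coefficients in a $K$-basis of $K_1(\tau)$. Therefore
\begin{equation}\label{eq:rows}
\sum_j\bar a_j(x)\,\mathbf e\,T_j(x)=0.
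\end{equation}

\smallskip\noindent\emph{Step 2: specializing $q$.}
The field $K_1$ is finite over $K'(q)$. Choose a place of $K_1$ above $q=\zeta$, with values in $\overline{K'}$. After excluding finitely many $\zeta$, we may assume that:
\begin{itemize}
\item Lemma~\ref{lem:lagr} applies;
\item the $g_i$ have finite nonzero values, and $\bar{\mathbf a}$ remains nonzero;
\item $T$ remains defined and invertible, and $\mathbf eT_0,\dots,\mathbf eT_{m-1}$ remain independent.
\end{itemize}
From now on all symbols denote their values at this place. Relations \eqref{eq:lead} and \eqref{eq:rows} still hold.

Let $T_n(x)\mathbf v=Y\mathbf v$ with $\mathbf v\ne0$, and put $s_k=\mathbf e\,T_k(x)\,\mathbf v$ for $k\ge0$. This sequence is nonzero, by the independence of the rows. It satisfies $s_{k+n}=Ys_k$, since $T_{k+n}(x)=T_k(x)T_n(x)$. It solves the periodic recurrence of $\bar{\mathbf a}$, by \eqref{eq:rows} with $\zeta^{ek}x$ in place of $x$. Hence $\mathcal N(\bar{\mathbf a};Y)=0$.

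\smallskip\noindent\emph{Step 3: lifting the eigenvalue.}
Let $\mathcal P$ be the algebraically closed field of Puiseux series in $t$ over $\overline{\kk(x)}$. The substitution $y_i\mapsto g_i(1+t\tau_i)$ extends to an embedding $\iota:\overline{\C(x,y)}\to\mathcal P$. By \eqref{eq:lead},
\[
\iota\,\mathcal N(\mathbf a;\,\cdot\,)=t^{\delta n}\bigl(\mathcal N(\bar{\mathbf a};\,\cdot\,)+O(t)\bigr).
\]
The polynomial $\mathcal N(\bar{\mathbf a};\,\cdot\,)$ is nonzero and vanishes at $Y$. Splitting the left side into linear factors, we find a multiplier $\widetilde Y$ of $\mathbf a$ such that $\iota\widetilde Y=Y+(\text{positive powers of }t)$.

\smallskip\noindent\emph{Step 4: differentiating.}
Let $\partial$ and $\theta$ act on $\mathcal P$ coefficientwise. Then
\[
\theta\circ\iota=\iota\circ\theta,\qquad\partial\circ\iota=\sum_i\frac{\partial g_i}{g_i}\;\iota\circ\theta_i,
\]
because in each equation both sides are $\C$-derivations that agree on $x$ and on the $y_i$. Let $\varrho$ and $\widetilde\beta_i$ be given by Lemma~\ref{lem:lagr} for $\widetilde Y$. We obtain
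\[
\frac{\partial(\iota\widetilde Y)}{\iota\widetilde Y}=\sum_i\varrho\,\frac{\partial g_i}{g_i}\cdot\frac{\theta(\iota\widetilde\beta_i)}{\iota\widetilde\beta_i}.
\]
Now take the coefficient of $t^0$. This gives the assertion, with $\gamma_i=\varrho\,\partial g_i/g_i\in\kk$ and with $\beta_i$ the leading coefficient of $\iota\widetilde\beta_i$.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} concerns generic weights and finite $N$. It does not exclude formulas for special weights, or for the single limiting value $\Phi_\infty(w;1)$. We also do not know whether \eqref{eq:double} can be reduced to a single sum.

For the limiting value we can only rule out products of Boulet's kind, whose factors are $(1\pm\text{monomial})^{\pm1}$ and which have no zeros in the open unit polydisc. Suppose that $L$ contains neither $(1,0)$ nor $(0,2)$, and set all weights other than $a=w_{11}$ and $b=w_{12}$ to zero. Then $\Phi_\infty(w;1)$ becomes $1+a+ab$ or $1+a(1+b)^2$, and both have zeros in the polydisc. By symmetry, such a product can exist only if $L$ contains $(1,0)$, $(0,1)$ or $2\Z^2$.
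\end{remark}

\end{document}
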